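\documentclass[a4paper,11pt,leqno]{article}
\usepackage[hmargin=2cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{(1)}
\setlist{nosep}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\cExt}{\mathcal{E}\mathit{xt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\atimes}{\mathbin{\overset{\leftarrow}{\times}}}
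\newcommand{\ttimes}{\mathbin{\bar{\times}}}
\numberwithin{equation}{section}

\begin{document}
\title{Duality, constructibility and base change\\ for nearby cycles over general bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the sliced nearby cycle functor commutes with duality. For a bounded constructible complex over an arbitrary coherent base, we show that three properties of the nearby cycles are equivalent: commutation with duality, commutation with base change, and constructibility. This removes excellence and the other auxiliary hypotheses from the duality theorem of Lu and Zheng, and supplies its converse. We show that duality preserves $\Psi$-goodness and that weak $\Psi$-goodness implies $\Psi$-goodness. Over a Noetherian base and with Artinian coefficients, a single dualizing complex suffices to test these properties.
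\end{abstract}

\tableofcontents

\section*{Introduction}
\subsection{Over coherent bases}
Let $S$ be a coherent (quasi-compact and quasi-separated) scheme and let $a\colon X\to S$ be separated and of finite presentation. Fix a Noetherian commutative ring $\Lambda$ killed by an integer $m$ invertible on $S$. Deligne's nearby cycle functor
\[\Psi\colon D(X,\Lambda)\to D(X\atimes_S S,\Lambda)\]
takes values in complexes on the vanishing topos \cite[XI]{ILO}. A pair $(a,L)$ is \emph{$\Psi$-good} if the formation of $\Psi L$ commutes with every base change $T\to S$ \cite[Definition 1.5]{IZ}. Orgogozo \cite{Org} showed that for $L\in D^b_c$ this can be achieved by modifying $S$, and that $\Psi L$ is then constructible.

Lu and Zheng \cite{LZ} formulated duality on slices. For a point $s\to S$ with values in a field, let $S_{(s)}$ be the Henselization, $s_0$ its closed point, and $\Psi^sL$ the restriction of $\Psi L$ to the \emph{slice} $X_s\ttimes_{s_0}S_{(s)}$, a fiber product of topoi. Each $K\in D^+(S_{(s)},\Lambda)$ defines a functor $R\cHom(-,a^!K)$ on $X\times_SS_{(s)}$ and a functor $R\cHom(-,(a_s\ttimes\id)^!K)$ on the slice. We denote both by $D_K$. There is a canonical map \cite[Section 5.1]{LZ}
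\begin{equation}\label{e.A}
A^s(L,K)\colon \Psi^sD_KL\to D_K\Psi^sL.
\end{equation}
If $K$ is given on $S$, we put $D_KL=R\cHom(L,a^!K)$ on $X$ and use the restriction of $K$ in \eqref{e.A}. For geometric points $s\to S$ and $t\to S_{(s)}$, the restriction of $\Psi^sL$ to the \emph{shred} $X_s\ttimes t\simeq X_s$ is denoted by $\Psi^s_tL$.

The main theorem of Lu and Zheng \cite[Theorem 0.3]{LZ} assumes that $S$ is excellent and that $K$, $L$ and $D_KL$ are in $D^b_c$. It provides a modification $S'\to S$, depending on $K$, such that \eqref{e.A} is an isomorphism over every separated $S'$-scheme of finite type, for the $!$-pullback of $K$. They derive it from a sufficient condition \cite[Theorem 5.1]{LZ}, again for $S$ excellent and $K\in D^b_c$: the pair $(a,L)$ is $\Psi$-good \emph{and} $\Psi D_KL$ commutes with smooth base change. Our main result is a necessary and sufficient condition, valid over any $S$.

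\begin{theorem}\label{t.main}
For $L\in D^b_c(X,\Lambda)$, the following conditions are equivalent.
\begin{enumerate}
\item $(a,L)$ is $\Psi$-good.
\item $A^s(L,K)$ is an isomorphism for every point $s\to S$ with values in a field and every $K\in D^+(S_{(s)},\Lambda)$.
\item $\Psi L$ belongs to $D^b_c(X\atimes_SS,\Lambda)$.
\item $\Psi^s_tL$ belongs to $D^b_c(X_s,\Lambda)$ for all algebraic geometric points $s\to S$ and $t\to S_{(s)}$.
\end{enumerate}
If they hold, then $(a,D_KL)$ is $\Psi$-good for every $K\in D^+(S,\Lambda)$.
\end{theorem}

The implications $(1)\Rightarrow(3)\Rightarrow(4)$ are Orgogozo's, up to a limit argument. We prove $(1)\Rightarrow(2)$ and the last assertion more generally for $L\in D^-_c$. In particular, the second condition in \cite[Theorem 5.1]{LZ} follows from the first. Combining Theorem \ref{t.main} with Orgogozo's theorem gives the following.

\begin{cor}\label{c.mod}
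Assume that $S$ has finitely many irreducible components and let $L\in D^b_c(X,\Lambda)$. There is a modification $S'\to S$ such that $A^t(L_T,K)$ is an isomorphism for every $S'$-scheme $T$, every point $t\to T$ with values in a field, and every $K\in D^+(T_{(t)},\Lambda)$. The modifications with this property are exactly those over which $(a,L)$ becomes $\Psi$-good.
\end{cor}

For $S$ Noetherian, Lu and Zheng call $(a,L)$ \emph{weakly $\Psi$-good} if the slices of $\Psi L$ at geometric points are constructible and $\Psi L$ commutes with smooth base change. They leave open whether this implies $\Psi$-goodness \cite[after Definition 4.30]{LZ}. For bounded complexes it does, and the first condition alone is enough.

\begin{cor}\label{c.weak}
For $L\in D^b_c(X,\Lambda)$, the pair $(a,L)$ is weakly $\Psi$-good if and only if it is $\Psi$-good.
\end{cor}

\subsection{Over Noetherian bases}
Condition (2) involves all $K$. Over a Noetherian base a single $K$ can suffice. Say that $K\in D^+(S,\Lambda)$ is \emph{faithful} if for every integral closed subscheme $i\colon Z\to S$ the generic stalk of $i^!K$ is nonzero. Dualizing complexes on excellent schemes are faithful, and so is $\Lambda\ne0$ on a regular scheme, by absolute purity.

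\begin{theorem}\label{t.one}
Assume $S$ Noetherian and $\Lambda$ local Artinian. Let $K\in D^+(S,\Lambda)$ be faithful and let $L\in D^b_c(X,\Lambda)$. Then $(a,L)$ is $\Psi$-good if and only if $A^s(L,K)$ is an isomorphism for every algebraic geometric point $s\to S$.
\end{theorem}

Thus, in this setting, the sliced nearby cycles commute with Verdier duality precisely for $\Psi$-good pairs. For example, commutation fails for the constant sheaf on the blow-up of a point in the plane, which is not $\Psi$-good \cite[Example 1.7 (d)]{IZ}. We do not address unbounded $K$, nor the converse statements for unbounded $L$.

To prove $(1)\Rightarrow(2)$ we decompose $K$ rather than $L$, which reduces the problem to an absolutely integrally closed base. There we rely on the work of Hansen and Scholze \cite{HS}, who treat valuation rings and universally locally acyclic complexes, building on \cite{LZ2}. The use of absolute integral closures to extend a complex from the generic fiber is taken from Abe \cite[Theorem 1.5]{Abe2}. The argument with composite valuations in Lemma \ref{l.aic} is in the spirit of a theorem of Gabber presented in \cite{Abe1}. For $\Psi$-good pairs, Kountouridis \cite{Kou} has recently shown that slices and shreds preserve perversity; we do not use this.

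The converse implications rest on Theorem \ref{t.rigid}: on a shred, the cone of a base change map is either zero or not constructible. Its proof combines proper base change, used as in Deligne's finiteness theorem \cite{SGA4d}, with the classical device of twisting by a general Kummer sheaf (cf.\ \cite{GL}). The last step in the proof of Theorem \ref{t.one} adapts Gabber's test curves \cite[Section 6]{LZ}.

\paragraph*{Organization}
Section \ref{s.1} collects the facts on nearby cycles that we need. Section \ref{s.2} proves duality for $\Psi$-good pairs and the $\Psi$-goodness of their duals. Section \ref{s.3}, which is independent of Section \ref{s.2}, shows that constructibility implies $\Psi$-goodness. Section \ref{s.4} completes the proofs of Theorems \ref{t.main} and \ref{t.one}.

\section{Preliminaries}\label{s.1}
In this section we fix notation, recall known results, and study $\Psi$-good pairs over absolutely integrally closed bases.

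All schemes are coherent and $m$ is invertible on them. Functors are derived unless stated otherwise, and we usually omit $R$ from direct images. Subscripts denote base change. Geometric points have algebraically closed fields. A $\Lambda$-module $M$ is identified with the corresponding constant sheaf. For $g\colon T\to S$, we write $\BC_g$ for the base change map of $\Psi$ and for its restrictions to slices and shreds.

\subsection{Slices and constructibility}\label{ss.facts}
For a geometric point $s\to S$, the slice is the product topos $X_s\ttimes S_{(s)}$, with projections $p_1$ and $p_2$. The restriction of $\Psi^sL$ to the \emph{local section} $x\ttimes S_{(s)}$ is $a_{(x)*}L$, where $a_{(x)}\colon X_{(x)}\to S_{(s)}$ is the strict localization. The complex $\Psi^s_tL$ is the restriction to $X_s$ of the direct image of $L$ under $X\times_SS_{(t)}\to X\times_SS_{(s)}$ \cite[Remark 4.2]{LZ}. The cohomological dimension of $\Psi$ is bounded in terms of the fiber dimensions of $a$ \cite[Proposition 3.1]{Org}, so these formulas hold for unbounded complexes. We will use the following facts.
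\begin{enumerate}[(a)]
\item On $D^+$ of a product of coherent topoi, direct image along a coherent morphism in one factor commutes with pullback in the other \cite[Proposition 1.17]{LZ}. In particular, $p_{1*}$ is restriction to the closed shred $X_s\ttimes s$.
\item On a slice, every $N\in D^-_c$ has a left resolution by sheaves $(u\ttimes v)_!\Lambda$ with $u$, $v$ \'etale with affine source; similarly on a scheme. Hence $R\cHom(N,-)$ commutes with filtered colimits of sheaves, and on $D^+$ it is compatible with affine limits of schemes, pro-\'etale pullback and extension of a base field \cite[Lemmas 1.27, 1.29]{LZ}.
\item If $S$ is the spectrum of a valuation ring, or is Noetherian of dimension $\le1$, then every pair $(a,L)$ is $\Psi$-good. Over any base, a universally locally acyclic $L\in D^+$ is $\Psi$-good \cite[Example 4.26]{LZ}. (The first assertion extends from $D^+$ to $D$ by finite cohomological dimension.)
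\end{enumerate}

\begin{lemma}\label{l.Org}\leavevmode
\begin{enumerate}
\item For $L\in D^b_c(X,\Lambda)$ there is a proper surjective morphism of finite presentation $S'\to S$ such that $(a_{S'},L_{S'})$ is $\Psi$-good and $\Psi L_{S'}\in D^b_c$.
\item If $L\in D_c(X,\Lambda)$ and $(a,L)$ is $\Psi$-good, then $\Psi L\in D_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S$ Noetherian, (1) is Orgogozo's theorem \cite[Th\'eor\`emes 2.1, 8.1]{Org}; see \cite[Theorem 1.6.1]{IZ} for general $\Lambda$. In general $(a,L)$ is the base change of a pair over a Noetherian scheme, and (1) follows. Moreover the cohomology sheaves of $\Psi L_{S'}$ are finitely presented: they are cokernels of maps between finite sums of free sheaves on the standard generators of the vanishing topos \cite[1.6]{IZ}.

For (2), put $\cG=R^q\Psi L$. Choose a bounded truncation $L'$ of $L$ with $R^q\Psi L_T\simeq R^q\Psi L'_T$ for all $T$, and apply (1) to $L'$. Let $h$ be the resulting morphism of vanishing topoi. By $\Psi$-goodness, $h^*\cG$ is finitely presented. Since specializations lift along $S'\to S$, the functor $h^*$ is conservative. Writing $\cG$ as the filtered union of its finitely generated subsheaves, we see that $\cG$ is a quotient of a finite sum of generators. The same argument applies to the kernel, whose pullback is finitely generated. So $\cG$ is finitely presented, hence constructible.
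\end{proof}

\begin{remark}\label{r.std}
The properties to be studied are local on $X$ and $S$. They are unchanged if we replace $L$ by its direct image under a closed immersion of finite presentation over $S$. For $\Psi$-goodness and for shreds, see \cite[Lemma 4.12 (4), Remark 4.8 (2)]{LZ}. For $A^s$ at a geometric point, see \cite[Lemma 5.5]{LZ}, whose proof is formal and does not use that $S$ is Noetherian.

We can therefore often work in the \emph{standard situation}: $S$ is strictly local, $s$ is a geometric point above its closed point, and $X=\A^n_S$. There $\Psi^sa^*K\simeq p_2^*K$ by smooth base change. By \cite[Lemma 4.10]{LZ}, $A^s(L,K)$ is a twist and shift of the map
\[\theta(L,K)\colon\Psi^sR\cHom(L,a^*K)\to R\cHom(\Psi^sL,p_2^*K)\]
given by the lax monoidal structure of $\Psi^s$. In the standard situation we drop this twist and shift from $D_K$.
\end{remark}

\subsection{Absolutely integrally closed bases}
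Call a scheme \emph{aic} if it is the spectrum of a normal domain with algebraically closed fraction field. Its local rings are strictly Henselian, with algebraically closed residue fields. Over an aic scheme, $j$ denotes the inclusion of the generic fiber.

For $S$ affine and $t\to S$ an algebraic geometric point, let $S^t$ be the normalization in $t$ of the closure of its image. It is aic and integral over $S$, and it is local if $S$ is Henselian local. We have $t_*M=M$ on $S^t$. Thus on $S$ the complex $t_*M$ is a sheaf, namely the direct image of the constant sheaf on $S^t$.

\begin{lemma}\label{l.aic}
Assume $S$ aic, with generic point $t$.
\begin{enumerate}
\item The functor $j_*$ has finite cohomological dimension. For $F$ in its image, $p_1^*F\to\Psi F$ is an isomorphism.
\item Let $L\in D^-_c(X,\Lambda)$ with $(a,L)$ $\Psi$-good. Then $F=j_*L_t$ belongs to $D^-_c$ and satisfies:
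\begin{itemize}
\item[(V)] for every aic valuation ring $V$ over $S$, the map $F_V\to j_*j^*F_V$ is an isomorphism.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
The stalk of $F=j_*N$ at $x$ is $R\Gamma(X_{(x)}\times_St,N)$. This is also the cohomology of $F$ on every Milnor tube at $x$, because strict localizations of $S$ are Zariski localizations. This proves (1).

In (2), $F$ is the restriction of $\Psi L$ to $X\atimes_St\simeq X$ (cf.\ the proof of \cite[Theorem 1.5]{Abe2}). So $F\in D^-_c$ by Lemma \ref{l.Org} (2). For an aic valuation ring $W$ dominant over $S$, $\Psi$-goodness gives $F_W\simeq j_*j^*L_W$, so (V) holds for $W$.

Let $V$ be arbitrary, with fraction field $k$. Choose a surjection onto $k$ from a polynomial algebra $B$ over $\Gamma(S,\mathcal O)$. By Chevalley's extension theorem, it extends to a valuation ring $W_1$ of an algebraic closure of $\mathrm{Frac}(B)$, with residue field $k$. The preimage $W\subseteq W_1$ of $V$ is an aic valuation ring, dominant over $S$, and has $V$ as a quotient. By (1), $p_1^*F_W\simeq\Psi F_W$. By (c), this isomorphism pulls back to $p_1^*F_V\simeq \Psi F_V$. Evaluating at the generic point of $\Spec(V)$ gives (V).
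\end{proof}

\section{Duality for $\Psi$-good pairs}\label{s.2}
The goal of this section is to prove Theorems \ref{t.dual} and \ref{t.good}, which give the direct implication and the last assertion of Theorem \ref{t.main}.

\subsection{Restriction of duals to fibers}
For $F$ of finite tor-dimension, the following proposition is contained in \cite{HS}. We need it without that assumption.

\begin{prop}\label{p.fiber}
Assume $a$ smooth and let $F\in D^-_c(X,\Lambda)$ satisfy \textup{(V)}. For every integral $S$-scheme $T$, every $K\in D^+(T,\Lambda)$ and every geometric point $s\to T$, the map
\[R\cHom(F_T,a^*K)|_{X_s}\to R\cHom(F_s,K_s)\]
is an isomorphism.
\end{prop}

\begin{proof}
We may assume $T$ local, with $s$ above the closed point. If $K$ is supported at the closed point, the assertion follows from (b). So it suffices to treat the case $K_s=0$. Assume $F\in D^{\le0}$. We prove by induction on $q$:
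\begin{itemize}
\item[$(*_q)$] for every integral $S$-scheme $T$, every $K\in D^{\ge0}(T,\Lambda)$ and every geometric point $x\to X_T$ with $(a^*K)_x=0$, we have $\cExt^i(F_T,a^*K)_x=0$ for $i<q$.
\end{itemize}

First, this vanishing holds for all $i$ when $T$ is the spectrum of an aic valuation ring. Write $F_T=j_*N$. For any $e$, choose $P\to N$ with $P$ constructible of finite tor-dimension and with cone in $D^{\le-e}$. By \cite[Theorem 1.7]{HS}, $j_*P$ is universally locally acyclic. Hence, by \cite[Proposition 3.4]{HS},
\[R\cHom(j_*P,a^!K)\simeq R\cHom(j_*P,a^!\Lambda)\otimes^La^*K,\]
and this vanishes at $x$. As $a$ is smooth and $j_*$ has finite cohomological dimension, we conclude by letting $e\to\infty$.

The statement $(*_0)$ is trivial. Assume $(*_q)$. We may assume $T=\Spec(A)$ local, with $x$ above the closed point $s_0$. Let $U$ be an affine \'etale neighborhood of $x$ and let $\alpha\in\mathrm{Ext}^q(F|_U,K|_U)$. Let $\Omega$ be an algebraic closure of $\mathrm{Frac}(A)$. Call an $A$-subalgebra $B\subseteq\Omega$ \emph{large} if $\alpha$ vanishes on some affine \'etale $U_B$-scheme whose image contains $U_B\times_Ts_0$.

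By the previous paragraph and quasi-compactness, every valuation ring $V$ of $\Omega$ containing $A$ is large. By passage to the limit ((b) and \cite[8.10.5]{EGA}), $V$ contains a finitely generated large subalgebra. The Riemann--Zariski space of $\Omega/A$ is quasi-compact. So there are finitely many large algebras $B_i=A[b_{i1},\dots,b_{in_i}]$ such that each $V$ contains one of them.

Let $g\colon T'\to T$ be the reduced closure of the $\Omega$-point $((1:b_{i1}:\dots:b_{in_i}))_i$ in $\prod_i\PP^{n_i}_T$. Then $T'$ is integral and $g$ is proper and surjective. Every local ring of $T'$ is dominated by some $V$, so $T'$ is covered by open subschemes mapping to the $\Spec(B_i)$. Hence the section of $\cExt^q(F_{T'},a^*K_{T'})$ defined by $\alpha$ vanishes above $s_0$.

The cone of $K\to g_*g^*K$ lies in $D^{\ge0}$ because $g$ is surjective. It vanishes at $s_0$ by proper base change. By $(*_q)$ for this cone, $\cExt^q(F_T,a^*K)_x$ injects into
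\[\cExt^q(F_T,a^*g_*g^*K)_x\simeq H^q\bigl(x\times_TT',R\cHom(F_{T'},a^*K_{T'})\bigr)\simeq H^0\bigl(x\times_TT',\cExt^q(F_{T'},a^*K_{T'})\bigr).\]
Here we used proper base change and $(*_q)$ for $T'$. The image of $\alpha$ is zero, which proves $(*_{q+1})$.
\end{proof}

\subsection{Two reductions}
\begin{lemma}\label{l.dev}
Let $S$ be affine and let $Y$ be a topos with enough points. Let $\theta\colon\Phi_1\to\Phi_2$ be a morphism of exact functors $D^+(S,\Lambda)\to D^+(Y,\Lambda)$. Assume that the $\Phi_i$ carry $D^{\ge0}$ into $D^{\ge-c}$ for some $c$, and that the $H^q\Phi_i$ commute with filtered colimits of sheaves. If $\theta(t_*M)$ is an isomorphism for every algebraic geometric point $t\to S$ and every $\Lambda$-module $M$, then $\theta$ is an isomorphism.
\end{lemma}

\begin{proof}
By truncation it suffices to consider sheaves. Assume that $H^{q-1}\theta$ is an isomorphism on sheaves, as is the case for $q\ll0$. By the four lemma, the functor $\mathrm{Ker}\,H^q\theta$ preserves monomorphisms, and once it is known to vanish, so does $\mathrm{Coker}\,H^q\theta$. Taking stalks, we are reduced to the following claim: an additive functor $\Theta$ from sheaves to abelian groups, which preserves monomorphisms and filtered colimits and kills all $t_*M$, is zero.

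Suppose $0\ne\alpha\in\Theta(K)$. For a closed subset $i\colon Z\to S$, put $K_Z=i_*i^*K$. For a chain of closed subsets $Z_\lambda$ we have $\varinjlim K_{Z_\lambda}=K_{\bigcap Z_\lambda}$. By Zorn's lemma there is a minimal $Z$ such that $\alpha$ has nonzero image in $\Theta(K_Z)$. If $Z=Z_1\cup Z_2$ with $Z_1$, $Z_2$ closed, then $K_Z$ injects into $K_{Z_1}\oplus K_{Z_2}$. So $Z$ is irreducible.

Let $t$ be an algebraic geometric generic point of $Z$ and let $u\colon U\to Z\subseteq S$ be an affine \'etale neighborhood of $t$ in $Z$. Then $K_Z$ injects into $R^0u_*u^*K\oplus K_{Z-u(U)}$. By minimality, $\alpha$ has nonzero image in $\Theta(R^0u_*u^*K)$. The colimit of these groups over $U$ is $\Theta(t_*K_t)=0$, a contradiction.
\end{proof}

In the standard situation, let $g\colon T\to S$ be a local morphism of strictly local schemes, and assume that $s$ is given as a geometric point of $T$ above its closed point. Put $\bar g=\id\ttimes g\colon X_s\ttimes T\to X_s\ttimes S$. Restricting the isomorphism between direct images on the vanishing topoi gives a map $b\colon\Psi^sg_{X*}\to\bar g_*\Psi^s$. The map $\BC_g$ is adjoint to $\Psi^sL\to\Psi^sg_{X*}L_T\xrightarrow{b}\bar g_*\Psi^sL_T$.

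\begin{lemma}\label{l.factor}
For $L\in D^-(X,\Lambda)$ and $K\in D^+(T,\Lambda)$, the map $\theta(L,g_*K)$ is isomorphic to the composite
\[\Psi^sg_{X*}D_KL_T\xrightarrow{b}\bar g_*\Psi^sD_KL_T\xrightarrow{\bar g_*\theta(L_T,K)}\bar g_*D_K\Psi^sL_T\xrightarrow{\bar g_*D_K\BC_g}\bar g_*D_K\bar g^*\Psi^sL.\]
If $g$ is integral, then $b$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $a^*g_*K\simeq g_{X*}a^*K$ by smooth base change and $p_2^*g_*K\simeq\bar g_*p_2^*K$ by (a). Together with adjunction, these identify the sources and the targets. The second isomorphism is $b(a^*K)$.

The map $b$ is built from units and counits of monoidal adjunctions, so it respects the lax monoidal structures. Putting $H=D_KL_T$, both maps are therefore adjoint to the pairing
\[\Psi^sg_{X*}H\otimes^L\Psi^sL\to\bar g_*\Psi^sH\otimes^L\bar g_*\Psi^sL_T\to\bar g_*\Psi^s(H\otimes^LL_T)\to\bar g_*p_2^*K.\]

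If $g$ is integral, then $(X_T)_{(x)}=X_{(x)}\times_ST$. By (a), the restriction of $b$ to $x\ttimes S$ is then the isomorphism $a_{(x)*}g_{X*}\simeq g_*(a_T)_{(x)*}$.
\end{proof}

\subsection{Duality}
\begin{theorem}\label{t.dual}
Let $L\in D^-_c(X,\Lambda)$ with $(a,L)$ $\Psi$-good. Then $A^s(L,K)$ is an isomorphism for every point $s\to S$ with values in a field and every $K\in D^+(S_{(s)},\Lambda)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l.Org} (2), $\Psi^sL\in D^-_c$. By (b), both sides of $A^s$ commute with the pro-\'etale localization defined by a geometric point above $s$, as at the beginning of the proof of \cite[Theorem 5.1]{LZ}. So we may work in the standard situation.

By (b) again, Lemma \ref{l.dev} applies to $\theta(L,-)$, and we may assume $K=t_*M$. Apply Lemma \ref{l.factor} to $g\colon S^t\to S$ and the constant sheaf $M$. Both $b$ and $\BC_g$ are isomorphisms. We may thus assume that $S$ is aic with generic point $t$ and that $K=M$.

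Put $F=j_*L_t$. The constant sheaves $M$ on $X$ and on $X_s\ttimes S$ are direct images from $X_t$ and $X_s\ttimes t$, by smooth base change and (a). The unit $L\to F$ is an isomorphism on $X_t$, and $\Psi^sL\to\Psi^sF$ is an isomorphism on $X_s\ttimes t$. Hence $\theta(L,M)$ is isomorphic to $\theta(F,M)$.

The complexes $F$, $M$ and $R\cHom(F,M)$ all lie in the image of $j_*$. By Lemma \ref{l.aic} (1), the monoidal transformation $p_1^*(-|_{X_s})\to\Psi^s$ is an isomorphism on each of them. It identifies $\theta(F,M)$ with the composite
\[p_1^*\bigl(R\cHom(F,M)|_{X_s}\bigr)\to p_1^*R\cHom(F_s,M)\to R\cHom(p_1^*F_s,M).\]
The first arrow is an isomorphism by Lemma \ref{l.aic} (2) and Proposition \ref{p.fiber}. For the second, (b) reduces us to $F_s=u_!\Lambda$ with $u$ \'etale, where the assertion is (a).
\end{proof}

\begin{theorem}\label{t.good}
Let $L\in D^-_c(X,\Lambda)$ with $(a,L)$ $\Psi$-good. Then $(a,D_KL)$ is $\Psi$-good for every $K\in D^+(S,\Lambda)$.
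\end{theorem}

\begin{proof}
We may work in the standard situation and consider a local morphism of strictly local schemes $g\colon S_1\to S$. It suffices to show that $\BC_g(D_KL)$ is an isomorphism on each local section above the closed point of $S_1$. Lemma \ref{l.dev} applies to this map as a function of $K$, so we may assume $K=t_*M$. Put $T=S^t$ and $F=j_*L_t$ on $X_T$. Then $D_KL$ is the direct image under $X_T\to X$ of $H=R\cHom(F,M)$.

We claim that $H$ is universally locally acyclic over $T$. Let $T_1$ be a strictly local $T$-scheme, $u\to T_1$ an algebraic geometric point, and $T_2=(T_1)^u$. The Milnor fibers above $u$ at points of the closed fiber are the same for $T_1$ and $T_2$. So it suffices to see that $H_{T_2}$ lies in the image of $j_*$. By Proposition \ref{p.fiber} for $T$ and for $T_2$, the map $H_{T_2}\to R\cHom(F_{T_2},M)$ is an isomorphism on all geometric fibers. Its target lies in the image of $j_*$ because $M$ does. This proves the claim, and $(a_T,H)$ is $\Psi$-good by (c).

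The scheme $T\times_SS_1$ is strictly local and integral over $S_1$. By integral base change, on each local section $\BC_g(D_KL)$ is the direct image under $T\times_SS_1\to S_1$ of $\BC_{g_T}(H)$. It is therefore an isomorphism.
\end{proof}

\section{Constructibility and base change}\label{s.3}
In this section we prove that a constructible cone of a base change map vanishes (Theorem \ref{t.rigid}), and deduce the implication $(4)\Rightarrow(1)$ of Theorem \ref{t.main}.

\subsection{Twisted cohomology}
Let $\kappa$ be a field of characteristic $\ell\mid m$. Let $S$ be strictly local and let $s$ be a geometric point above its closed point. Fix a prime $r\ge3$, different from $\ell$ and invertible on $S$.

Consider families $c=(c_{i\alpha})_{1\le i\le n,\,1\le\alpha\le r}$ in $\Gamma(S,\mathcal O)$ such that, for each $i$, the $c_{i\alpha}$ have distinct reductions. Put $W_i=\PP^1_S-\{c_{i1},\dots,c_{ir}\}$. The equation $y^r=\prod_\alpha(x-c_{i\alpha})$ defines a finite \'etale cover $q_i$ of $W_i$, including above $\infty$. Put $\cL_i=q_{i*}\kappa/\kappa$. On the fiber over $s$, inertia at each $c_{i\alpha}$ acts on $\cL_i$ through $\mu_r$ without invariants. As $r\neq\ell$, the $!$- and $*$-extensions of $\cL_i$ to $\PP^1_s$ agree. Put
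\[\bar X=(\PP^1_S)^n,\qquad W=\textstyle\prod_iW_i,\qquad U=W\cap\A^n_S,\qquad\cL=\cL_1\boxtimes\dots\boxtimes\cL_n.\]

We use perverse sheaves with coefficients in $\kappa$. For an affine morphism $f$, the functor $f_*$ is right t-exact and $f_!$ is left t-exact \cite[4.1]{BBD}.

\begin{lemma}\label{l.nonzero}
For every nonzero perverse sheaf $P$ on $W_s$, we have $H^0_c(W_s,P)\ne0$.
\end{lemma}

\begin{proof}
Assume first $n=1$. By left exactness we may assume $P$ simple. The punctual case is clear. Otherwise $P=\cG[1]$, where $\cG$ is the underived direct image of a local system of rank $\rho>0$ on a dense open subset. The Grothendieck--Ogg--Shafarevich formula gives $\chi_c(W_s,\cG)\le(2-r)\rho<0$, so $H^1_c(W_s,\cG)\ne0$.

In general, let $p\colon W_s\to W'_s$ be the projection forgetting the last factor. By left t-exactness, $H^0_c(W_s,P)=H^0_c(W'_s,{}^pH^0p_!P)$. Let $Y$ be the closure of the image of the support of $P$, and let $y$ be a geometric generic point of a component of $Y$, of dimension $e$. The restriction of $P[-e]$ to the curve $p^{-1}(y)$ is perverse and nonzero. So $H^{-e}(p_!P)_y\ne0$ by the case $n=1$. Since $p_!P$ is supported on $Y$, this gives ${}^pH^0p_!P\ne0$, and we conclude by induction.
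\end{proof}

\begin{lemma}\label{l.clean}
Let $G\in D^b_c(\bar X_s,\kappa)$ and let $z$ be a closed point of $\bar X_s$. There exists $c$ such that $z\in W_s$ and $R\Gamma_c(W_s,G\otimes\cL)\to R\Gamma(W_s,G\otimes\cL)$ is an isomorphism.
\end{lemma}

\begin{proof}
We choose the $c_{i\alpha}$ by induction on $i$. Let $w_i\colon W_{i,s}\to\PP^1_s$ be the inclusion, and put $G_0=G$ and $G_i=G_{i-1}\otimes\pr_i^*w_{i!}\cL_i$. By \cite[Th.\ finitude, 2.13]{SGA4d}, $(\pr_i,G_{i-1})$ is locally acyclic over a dense open subset of $\PP^1_s$. The residue field of $S$ is infinite, so we can choose the $c_{i\alpha}$ with reductions in this subset and different from $\pr_i(z)$.

Since $w_{i!}\cL_i=w_{i*}\cL_i$, it follows from \cite[Th.\ finitude, App., 2.10]{SGA4d} that $G_i$ is the $*$-extension of its restriction to $\pr_i^{-1}(W_{i,s})$. This restriction is the tensor product of $G_{i-1}$ with a local system. By induction, $G_i$ is the $*$-extension of its restriction to $\bigcap_{h\le i}\pr_h^{-1}(W_{h,s})$. Thus $G_n$ is both the $!$-extension and the $*$-extension of $G|_{W_s}\otimes\cL$ to the proper scheme $\bar X_s$.
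\end{proof}

\begin{prop}\label{p.int}
Let $C\in D^+_c(\A^n_s,\kappa)$ be nonzero. There exists $c$ such that the map $H^*_c(U_s,C\otimes\cL)\to H^*(U_s,C\otimes\cL)$ is nonzero.
\end{prop}

\begin{proof}
The perverse sheaf ${}^pH^i(\tau^{\le q}C)$ is independent of $q\ge i$. It vanishes for $i\ll0$, but not for all $i$. After a shift, assume that it is first nonzero for $i=0$. Replacing $C$ by $\tau^{\le0}C$ does not change $H^0_c$ or $H^0$. So we may assume $C\in D^b_c\cap{}^pD^{\ge0}$ and $P={}^pH^0C\ne0$.

Let $v\colon\A^n_s\to\bar X_s$ be the inclusion, which is affine, and let $Q$ be the perverse kernel of $v_!P\to v_{!*}P$. Apply Lemma \ref{l.clean} to $Q\oplus v_*C$ and a closed point $z$ with $P_z\ne0$. Consider
\[H^0_c(W_s,v_!P\otimes\cL)\to H^0_c(W_s,v_{!*}P\otimes\cL)\to H^0_c(W_s,v_*C\otimes\cL)\to H^0(W_s,v_*C\otimes\cL).\]
The first map is surjective, since $H^1_c(W_s,Q\otimes\cL)=H^1(W_s,Q\otimes\cL)=0$ as $W_s$ is affine. The second is injective, since the cone of $v_{!*}P\to v_*C$ lies in ${}^pD^{\ge0}$. The third is bijective by the choice of $c$. The second group is nonzero by Lemma \ref{l.nonzero}. So the composite is nonzero. It factors through the map $H^0_c(U_s,C\otimes\cL)\to H^0(U_s,C\otimes\cL)$.
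\end{proof}

\subsection{Cones of base change maps}
We return to a general base $S$.

\begin{theorem}\label{t.rigid}
Let $L\in D^+(X,\Lambda)$, let $g\colon T\to S$ be a morphism, and let $s\to T$ and $t\to T_{(s)}$ be geometric points. If the cone $C$ of $\BC_g\colon\Psi^s_tL\to\Psi^s_tL_T$ belongs to $D^+_c(X_s,\Lambda)$, then $C=0$.
\end{theorem}

\begin{proof}
We may work in the standard situation, with $T$ strictly local at $s$. Suppose $C\ne0$. Let $\mathfrak p$ be an associated prime of a stalk of the lowest nonzero cohomology sheaf of $C$, and let $\kappa$ be its residue field. Consider the functor $R\cHom_\Lambda(\Lambda/\mathfrak p,-)_{\mathfrak p}$ from $D^+(-,\Lambda)$ to $D^+(-,\kappa)$. Since $\Lambda/\mathfrak p$ has a resolution by finite free modules, this functor commutes with pullbacks and coherent direct images, and preserves $D^+_c$. It does not kill $C$. We may therefore assume $\Lambda=\kappa$.

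Choose $c$ as in Proposition \ref{p.int}. Let $\bar L$ be the extension by zero of $L|_U\otimes\cL$ to $\bar X$, and let $\bar C$ be the cone of $\Psi^s_t\bar L\to\Psi^s_t\bar L_T$. Since $\cL$ is a local system on the $S$-scheme $U$, we have $\bar C|_{U_s}\simeq C\otimes\cL$. Proper base change, applied twice, gives
\[R\Gamma(\bar X_s,\Psi^s_t\bar L)\simeq R\Gamma(\bar X\times_SS_{(t)},\bar L)\simeq R\Gamma(\bar X_t,\bar L).\]
The same holds over $T$, compatibly with $\BC_g$. Hence $R\Gamma(\bar X_s,\bar C)=0$. But $H^*_c(U_s,C\otimes\cL)\to H^*(U_s,C\otimes\cL)$ factors through $H^*(\bar X_s,\bar C)$, a contradiction.
\end{proof}

\begin{cor}\label{c.cons}
Let $L\in D^b_c(X,\Lambda)$. If $\Psi^s_tL\in D^b_c$ for all algebraic geometric points $s\to S$ and $t\to S_{(s)}$, then $(a,L)$ is $\Psi$-good.
\end{cor}

\begin{proof}
The hypothesis extends to all geometric points by pullback. Let $S'\to S$ be as in Lemma \ref{l.Org} (1). If $g\colon T\to S$ factors through $S'$, then the source and target of $\BC_g(L)$ are constructible on every shred. So $\BC_g(L)$ is an isomorphism by Theorem \ref{t.rigid}.

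For general $g$ we use descent, as in \cite[Lemma 6.1]{LZ}. Let $T_\bullet$ be the \v Cech nerve of $T\times_SS'\to T$, and let $\varepsilon\colon X_{T_\bullet}\atimes_{T_\bullet}T_\bullet\to X_T\atimes_TT$ be the augmentation. Let $\cN$ be the pullback of $\Psi L$ to $X_T\atimes_TT$. The map $\cN\to\varepsilon_*\varepsilon^*\cN$ is an isomorphism by Gabber's oriented cohomological descent for $h$-hypercoverings \cite[XII$_{\mathrm A}$ Th\'eor\`eme 2.2.3]{ILO}. The map $\Psi L_T\to\varepsilon_*\Psi L_{T_\bullet}$ is an isomorphism by ordinary cohomological descent. Finally, $\varepsilon^*\cN\to\Psi L_{T_\bullet}$ is an isomorphism by the first paragraph. Hence $\cN\to\Psi L_T$ is an isomorphism.
\end{proof}

\section{Duality implies $\Psi$-goodness}\label{s.4}
In this section we deduce the constructibility of shreds from duality, first using all $K$ and then using a single faithful $K$. We use repeatedly that an \'etale sheaf on a Jacobson scheme vanishes if its stalks at closed points do; indeed, the support of a local section is closed.

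\subsection{Over coherent bases}
\begin{prop}\label{p.conv}
In the standard situation with $s$ algebraic, let $L\in D^b_c(X,\Lambda)$ and let $t\to S$ be an algebraic geometric point. If $\theta(L,t_*M)$ is an isomorphism for every $\Lambda$-module $M$, then $\Psi^s_tL\in D^b_c$.
\end{prop}

\begin{proof}
The scheme $T=S^t$ is local with closed point $s$. By Chevalley's extension theorem, it is dominated by a valuation ring $V$ with generic point $t$ and the \emph{same} residue field $k(s)$. Let $g\colon\Spec(V)\to S$ be the induced morphism, so that $g_*M=t_*M$.

Write $j_T$ and $j_V$ for the inclusions of $X_t$ in $X_T$ and $X_V$, and put $N=R\cHom(L_t,M)$. Apply $p_{1*}$ to the factorization in Lemma \ref{l.factor}. By (a), and because $M$ is the direct image of its restriction to the shred $X_s\ttimes t$ of $X_s\ttimes\Spec(V)$, we obtain maps
\[(j_{T*}N)|_{X_s}\xrightarrow{\beta}(j_{V*}N)|_{X_s}\xrightarrow{\gamma}R\cHom(\Psi^s_tL_V,M)\xrightarrow{\delta}R\cHom(\Psi^s_tL,M).\]
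Their composite is an isomorphism by hypothesis. The map $\gamma$ is an isomorphism by (c) and Theorem \ref{t.dual}. The map $\delta$ is induced by $\BC_g(L)$. The map $\beta$ is the base change map on the shred $X_s\ttimes t$, for the morphism $\Spec(V)\to T$ and the complex $j_{T*}N$.

Assume first that $M$ is finitely generated. Then $N\in D^+_c$ by \cite[Th.\ finitude]{SGA4d}. Every constructible sheaf on $X_t$ extends to a constructible sheaf on $X_V$, so $j_{V*}N\in D^+_c$ by (c) and Lemma \ref{l.aic} (2). As $\beta$ is a split monomorphism, its cone is a direct summand of its target, hence lies in $D^+_c$. By Theorem \ref{t.rigid}, $\beta$ is an isomorphism.

Passing to filtered colimits, $\beta$ is an isomorphism for every $M$, and hence so is $\delta$. Let $C$ be the cone of $\BC_g\colon\Psi^s_tL\to\Psi^s_tL_V$. Then $R\cHom(C,M)=0$. Taking the $!$-pullback to a closed point $x\in X_s$ gives $R\Hom_\Lambda(C_x,M)=0$. For $M$ an injective cogenerator, this forces $C_x=0$. Thus $C=0$, and $\Psi^s_tL\simeq\Psi^s_tL_V$ is constructible by (c) and Lemma \ref{l.Org} (2).
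\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The implication $(1)\Rightarrow(2)$ is Theorem \ref{t.dual}, and $(1)\Rightarrow(3)$ is Lemma \ref{l.Org} (2). The implication $(3)\Rightarrow(4)$ is clear. We have $(2)\Rightarrow(4)$ by Remark \ref{r.std} and Proposition \ref{p.conv}, and $(4)\Rightarrow(1)$ by Corollary \ref{c.cons}. The last assertion is Theorem \ref{t.good}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c.mod} and \ref{c.weak}]
By Orgogozo's theorem, in the form \cite[Theorem 4.27 (1)]{LZ}, the pair $(a,L)$ becomes $\Psi$-good over some modification. Since $\Psi$-goodness is stable under base change, Corollary \ref{c.mod} follows from $(1)\Leftrightarrow(2)$. A weakly $\Psi$-good pair satisfies (4), and a $\Psi$-good pair satisfies (3). This gives Corollary \ref{c.weak}.
\end{proof}

\subsection{Over Noetherian bases}
From now on $\Lambda$ is local Artinian, with residue field $\kappa$.

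\begin{lemma}\label{l.inertia}
Let $\eta$ be the generic point of a strictly Henselian trait and let $C,M\in D^+(\eta,\Lambda)$ be nonzero. Then $R\cHom(C,M)\ne0$.
\end{lemma}

\begin{proof}
Suppose $R\cHom(C,M)=0$. Replacing $\eta$ by a finite \'etale cover, we may assume that the lowest nonzero cohomology modules of $C$ and $M$ have nonzero Galois invariants. Then $E=R\Gamma(\eta,C)$ and $R\Hom_\eta(\kappa,M)$ are nonzero.

By \cite[Lemma 2.9]{LZ}, the constant complex $E$ on $\eta$ is the fiber of a map from $C$ to its Iwasawa twist. That twist is isomorphic to $C$, since the residue field is separably closed. Hence $R\Hom_\eta(E,M)=0$, and so $R\Hom_\eta(E\otimes^L_\Lambda\kappa,M)=0$. As $\Lambda$ is a successive extension of copies of $\kappa$, the complex $E\otimes^L_\Lambda\kappa$ is nonzero. It is a direct sum of shifts of $\kappa$, which contradicts $R\Hom_\eta(\kappa,M)\neq0$.
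\end{proof}

\begin{proof}[Proof of Theorem \ref{t.one}]
The ``only if'' part is Theorem \ref{t.dual}. For the converse, note that faithfulness passes to strict localizations. By Corollary \ref{c.cons}, it suffices to show the following in the standard situation with $s$ algebraic: if $\theta(L,K)$ is an isomorphism, then $\Psi^s_tL$ is constructible for every algebraic geometric point $t\to S$.

\emph{Step 1: curves.} Let $i\colon Z\to S$ be an integral closed subscheme of dimension $1$, with generic point $\eta$ and open complement $u$. We show that $\BC_i(L)$ is an isomorphism on $X_s\ttimes Z$.

The source and target of $\theta(L,-)$ carry complexes supported on $Z$ to complexes supported on $X_s\ttimes Z$. They carry the image of $u_*$ into the image of $(\id\ttimes u)_*$; for the source, this is checked on local sections using (a). By the triangle $i_*i^!K\to K\to u_*u^*K$, the cone of $\theta(L,i_*i^!K)$ is both supported on $X_s\ttimes Z$ and in the image of $(\id\ttimes u)_*$. It is therefore zero.

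Apply Lemma \ref{l.factor} to $i$ and $i^!K$. The first arrow is an isomorphism because $i$ is integral. The second is an isomorphism by (c) and Theorem \ref{t.dual}. So the cone $C$ of $\BC_i(L)$ satisfies $R\cHom(C,p_2^*i^!K)=0$.

Restrict to $X_s\ttimes\eta$ and take the $!$-pullback to $x\ttimes\eta$, for a closed point $x\in X_s$. By \cite[Corollary 1.13, Proposition 1.23]{LZ}, we get $R\cHom(C|_{x\ttimes\eta},(i^!K)|_\eta)=0$. The normalization of $Z$ is a strictly Henselian trait and $K$ is faithful, so $C|_{x\ttimes\eta}=0$ by Lemma \ref{l.inertia}. Thus $C$ vanishes on $X_s\ttimes\eta$. It vanishes trivially on the closed shred.

\emph{Step 2: general $t$.} If $t$ lies above the closed point of $S$, then $\Psi^s_tL=L_s$ is constructible. Otherwise, let $S'\to S$ be as in Lemma \ref{l.Org} (1). Lift $t$ to $S'$ and specialize it to a closed point $e$ of the closed fiber. Let $g\colon T=S'_{(e)}\to S$ be the strict localization, and lift $s$ and $t$ to $T$. The open subscheme $T^\circ\subseteq T$ complementary to the closed fiber of $g$ is Jacobson, and its closed points have closures of dimension $1$ in $T$ \cite[10.5.9]{EGA}.

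Let $Z'$ be such a closure. It descends to a closed subscheme of an \'etale neighborhood of $e$, in which $e$ is isolated in its fiber over $S$. Since $S$ is strictly Henselian, $Z'$ is finite over $S$. So its image $Z$ has dimension $1$.

Base change holds on the slices at $s$ for $Z\to S$ by Step 1, for $Z'\to Z$ by (c), and for $Z'\to T$ by $\Psi$-goodness over $S'$. Hence $\BC_g(L)$ is an isomorphism on $X_s\ttimes Z'$. For each geometric point $x$ of $X_s$, its cone on $x\ttimes T^\circ$ thus vanishes at all closed points, and so vanishes. In particular $\Psi^s_tL\simeq\Psi^s_tL_T$, which is constructible by the choice of $S'$.
\end{proof}

\begin{thebibliography}{SGA4$\frac12$}
\bibitem[A1]{Abe1} T. Abe, \emph{Ramification theory from homotopical point of view, I}, arXiv:2206.02401.
\bibitem[A2]{Abe2} T. Abe, \emph{On the Serre conjecture for Artin characters in the geometric case}, arXiv:2405.19601.
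\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).
\bibitem[EGA IV]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).
\bibitem[GL]{GL} O. Gabber and F. Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore}, Duke Math. J. \textbf{83} (1996), 501--606.
\bibitem[HS]{HS} D. Hansen and P. Scholze, \emph{Relative perversity}, Comm. Amer. Math. Soc. \textbf{3} (2023), 631--668.
\bibitem[I]{IZ} L. Illusie, \emph{Around the Thom--Sebastiani theorem}, with an appendix by W. Zheng, Manuscripta Math. \textbf{152} (2017), 61--125.
\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo and F. Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque \textbf{363--364} (2014).
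\bibitem[K]{Kou} J. Kountouridis, \emph{Perversity of nearby cycles over general bases}, arXiv:2611.36250.
\bibitem[LZ1]{LZ} Q. Lu and W. Zheng, \emph{Duality and nearby cycles over general bases}, Duke Math. J. \textbf{168} (2019), 3135--3213.
\bibitem[LZ2]{LZ2} Q. Lu and W. Zheng, \emph{Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma \textbf{10} (2022), e10.
\bibitem[O]{Org} F. Orgogozo, \emph{Modifications et cycles proches sur une base g\'en\'erale}, Int. Math. Res. Not. (2006), Art. ID 25315.
\bibitem[SGA4$\frac12$]{SGA4d} P. Deligne, \emph{Cohomologie \'etale}, Lecture Notes in Math. \textbf{569}, Springer, 1977.
\end{thebibliography}
\end{document}
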